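# Renormalization Group Running of the Neutrino Mass Operator on General Flat Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the one-loop beta function of the Weinberg operator for the Standard Model (SM) on a toroidal orbifold of any dimension. The operator may lie in the bulk, sit at a fixed point, or have an arbitrary profile. The result is one sum over the orbifold group and the Kaluza–Klein (KK) momenta, and every term is independent of the gauge parameter. It contains the known five-dimensional result as a special case. It corrects the published gauge coefficients in six dimensions and the flavor-blind coefficients for fermions on a brane. For a localized operator, the mixing of zero modes with KK modes contributes at leading order. With all fields in the bulk and the operator at a $Z_N$ fixed point, the flavor-dependent coefficient per KK level is $-(N+1/2)$ instead of $-3/2$. Operators at different locations also have different flavor-blind running. If two of them contribute to the neutrino masses, $\theta_{13}$ and $\theta_{23}$ can change at the level of a degree even for a hierarchical spectrum.

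## I. INTRODUCTION

Compact dimensions at the TeV scale [1] give each bulk field a tower of KK states. Loops of these states turn the logarithmic renormalization group (RG) running of couplings into a power law [2]. This happens for all SM couplings in models with Universal Extra Dimensions (UED) [3], where every field lives in the bulk.

Neutrino masses can be described in such models by the Weinberg operator [4]. Its RG equation (RGE) connects a flavor pattern at the cutoff with the measured parameters. In the SM, this equation is known at one loop [5] and at two loops [6]. The extra-dimensional case was first studied for fermions on a brane [7]. Blennow, Melbéus, Ohlsson, and Zhang [8] then obtained the beta function in the five-dimensional UED model and revisited the brane model. Their work was extended to six dimensions in Refs. [9, 10], and supersymmetric models were treated in Ref. [11].

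These results leave several questions open. The bulk calculation has been done for one and two extra dimensions only, and the two six-dimensional results disagree. The dependence on the spinor structure of the operator has not been examined. To our knowledge, the non-supersymmetric UED beta function is not known for a localized operator, which is what a seesaw mechanism on a brane produces. For brane fermions, the beta function was obtained by multiplying SM terms by a mode-counting factor.

In this paper, we settle these questions with one formula. We use the method of images, which was applied to orbifold self-energies in Refs. [12–14]. That mixing on external legs must be combined with vertex corrections is known from the KK-number-violating couplings of Ref. [13]. The bulk and boundary divergences of five-dimensional gauge–Yukawa theories, including localized Yukawa couplings, were recently analyzed in Ref. [15]. What is new here is the complete beta function of the neutrino mass operator for a general orbifold, spinor structure, and location.

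Section II states the general beta function and evaluates it in two classes of models. Section III treats the running of the mixing angles, and Sec. IV estimates its size. We conclude in Sec. V. The derivation is given in Appendix A.

## II. RGEs ON FLAT ORBIFOLDS

We define the beta function as in Refs. [2, 7–10]. In the one-loop amplitude for on-shell zero modes, a loop with KK momentum $k$ gives an ultraviolet pole accompanied by $\ln(\mu^2/k^2)$. Its coefficient is included in the beta function for $|k|\le\mu$, up to a cutoff $\Lambda$. Power-like terms always depend on how the tower is cut off [16], and our results refer to this standard prescription.

We neglect the mass of the Higgs zero mode. As in minimal UED [13], localized kinetic terms and localized Higgs masses are set to zero at the cutoff, in minimal subtraction.

### A. The general beta function

Let the internal space be $T^d/G$, where $G$ is a finite group of isometries $h:y\mapsto Oy+v$ of a flat torus. In Euclidean signature, we take

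$$
\Gamma^\mu=\gamma^\mu\otimes\tau_3,\qquad \Gamma^a=1\otimes\hat\gamma^a,\qquad a=1,\dots,d. \tag{1}
$$

The second factor acts on a space $W=V\oplus V'$. The matrix $\tau_3$ equals $+1$ on $V$ and $-1$ on $V'$, and the Hermitian Clifford generators $\hat\gamma^a$ exchange $V$ and $V'$. Doublet fermions have $\gamma_5\tau_3=-1$, and singlets have $\gamma_5\tau_3=+1$.

The boundary conditions for the Higgs doublet, the gauge fields, and all fermions are

$$
\phi(hy)=\phi(y),\qquad A_M(hy)=O_{MN}A_N(y),\qquad \Psi(hy)=S_h\Psi(y). \tag{2}
$$

Here $O$ acts trivially on four-dimensional indices. The $S_h$ form a unitary representation of $G$ on $W$, commute with $\tau_3$, and obey $S_h^{-1}\Gamma^aS_h=O_{ab}\Gamma^b$.

We assume that the $G$-invariant vectors of $W$ are the multiples of a single $u\in V$. There is then no invariant direction $n$, since $n\cdot\hat\gamma\,u$ would be a second invariant vector. Hence $\sum_hO_{ab}=0$, and the zero modes are exactly the SM fields. For $S^1/Z_2$ and $T^2/Z_N$, one has $W=\mathbb C^2$ and $S_h={\rm diag}(1,e^{i\theta})$, where $\theta$ is the rotation angle and $\theta=\pi$ for the reflection. A higher-dimensional example is $T^4/Z_3$, with $W$ the exterior algebra of $\mathbb C^2$.

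The most general Weinberg operator without derivatives is

$$
{\cal L}_\nu=\tfrac12\,{\cal K}_{ij}(y)\big(L_i^T\epsilon\phi,\;L_j^T\epsilon\phi\big)+{\rm h.c.}, \tag{3}
$$

where ${\cal K}_{ij}(y)$ is a bilinear form on spinors that respects $G$ and four-dimensional Lorentz symmetry. For zero modes $L_i=\psi_i\otimes u$, we define flavor matrices $\kappa[M,M']$ by

$$
{\cal K}_{ij}(y)(ML_i,M'L_j)=\kappa_{ij}[M,M']\;\psi_i^T{\cal C}_4\psi_j , \tag{4}
$$

with ${\cal C}_4$ the four-dimensional charge conjugation matrix. We write

$$
\kappa(y)=\kappa[1,1],\qquad \kappa^{ab}(y)=\tfrac14\sum_\mu\kappa[\Gamma^\mu\Gamma^a,\Gamma^\mu\Gamma^b].
$$

The matrix $\kappa^{ab}$ couples the mirror components of $L$, which lie in $V'$. We normalize $\cal K$ so that the four-dimensional coefficient is the torus average $\kappa=\langle\kappa(y)\rangle$.

All other couplings are four-dimensional ones. The Higgs potential is $\frac\lambda4(\phi^\dagger\phi)^2$, and $g_1$ is the hypercharge coupling with $Y_\phi=1/2$. We abbreviate

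$$
\begin{gathered}
P=Y_\ell^\dagger Y_\ell,\qquad \{\kappa\}=\kappa P+P^T\kappa,\qquad T={\rm tr}\,(3Y_u^\dagger Y_u+3Y_d^\dagger Y_d+P),\\
C=\tfrac14(g_1^2+3g_2^2),\qquad D=\tfrac14(g_1^2+g_2^2),\qquad \chi={\rm Re\,tr}_W S_h,\qquad q=k-O^Tk .
\end{gathered} \tag{5}
$$

Our main result is

$$
\boxed{\;16\pi^2\frac{{\rm d}\kappa}{{\rm d}\ln\mu}=\frac1{|G|}\sum_{h\in G}\;\sum_{|k|\le\mu}\Big\langle e^{ik\cdot(y-hy)}\,B(k,h;y)\Big\rangle\;} \tag{6}
$$

where $k$ runs over the momentum lattice of the torus. For $q=0$,

$$
B=-\tfrac32\{\kappa\}+\big(\lambda-3g_2^2+C\,{\rm tr}\,O+2\chi T\big)\kappa+2D\,O_{ab}\kappa^{ab}, \tag{7}
$$

whereas for $q\neq0$,

$$
\begin{aligned}
B={}&-\{\kappa\}+\Big[\lambda+6D+8C-\frac{k^2}{q^2}\big(6\lambda+4(3+{\rm tr}\,O)C-8\chi T\big)\Big]\kappa\\
&+2D\,O_{ab}\kappa^{ab}+C\big(\kappa[Z,1]+\kappa[1,Z]\big).
\end{aligned} \tag{8}
$$

In Eqs. (7) and (8), $\kappa$ stands for $\kappa(y)$, the trace of $O$ is over the $d$ internal directions, and

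$$
Z=-\frac{2}{q^2}\,O_{ab}\;\not{\!q}\,\Gamma^b\not{\!k}\,\Gamma^a . \tag{9}
$$

The terms with $k=0$ sum to the SM beta function, $\beta^{\rm SM}=-\frac32\{\kappa\}+(\lambda-3g_2^2+2T)\kappa$.

Equation (8) includes diagrams in which an external zero mode turns into a KK mode of momentum $q$ before it reaches the operator. These diagrams do not decouple, because the mixing mass grows with $k$ and compensates the heavy propagator. Without them, the beta function of a localized operator would depend on the gauge parameter.

The term that involves $P$ can be summed for any orbifold. Let $f_n(y)$ be the real Higgs mode functions, with $\langle f_n^2\rangle=1$. Their local density is

$$
\rho(y,\mu)=\sum_{m_n\le\mu}f_n(y)^2=\frac1{|G|}\sum_h\sum_{|k|\le\mu}e^{ik\cdot(y-hy)} .
$$

The terms with $q=0$ in this sum give $n(\mu)=\langle\rho\rangle$, the number of modes below $\mu$. Therefore,

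$$
16\pi^2\frac{{\rm d}\kappa}{{\rm d}\ln\mu}\bigg|_{P}=-\frac{n(\mu)}2\,\{\kappa\}-\big\langle\rho(y,\mu)\,\{\kappa(y)\}\big\rangle . \tag{10}
$$

### B. Model I: Universal Extra Dimensions

Suppose that no $h\neq1$ fixes a nonzero momentum, as is the case for $S^1/Z_2$ and $T^2/Z_N$. Each KK level is then an orbit of $N=|G|$ momenta. For the operators below, Eq. (6) takes the form

$$
16\pi^2\frac{{\rm d}\kappa}{{\rm d}\ln\mu}=\beta^{\rm SM}+s\,\beta^{\rm KK},\qquad \beta^{\rm KK}=a\{\kappa\}+\alpha\kappa, \tag{11}
$$

where $s=n(\mu)-1$ is the number of excited levels. The coefficients are collected in Table I.

**Operator in the bulk.** For constant $\cal K$, the average over $y$ removes all terms with $q\ne0$. Only $h=1$ is left at the excited levels.

We decompose the operator into forms $L^T{\cal C}\,\Gamma^{(r)}L$. Here ${\cal C}$ is a charge conjugation matrix of the full spacetime, $\Gamma^{MT}{\cal C}=\pm{\cal C}\Gamma^M$, and $\Gamma^{(r)}$ is a combination of antisymmetrized products of $r$ internal gamma matrices. The identities $\Gamma^\mu\Gamma^{(r)}\Gamma^\mu=4(-1)^r\Gamma^{(r)}$ and $\Gamma^a\Gamma^{(r)}\Gamma^a=(-1)^r(d-2r)\Gamma^{(r)}$ give $\kappa^{aa}=(d-2r)\kappa$. For any $d$, we thus find $a=-3/2$ and

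$$
\alpha=\lambda+2T\dim W-3g_2^2+\frac d4\,(g_1^2+3g_2^2)+\frac{d-2r}{2}\,(g_1^2+g_2^2). \tag{12}
$$

In five dimensions, there are two structures, as for a bulk Majorana mass [17]. The one with $r=1$ is the operator written with ${\cal C}_4$. It has the gauge term $-\frac14g_1^2-\frac{11}4g_2^2$, in agreement with Ref. [8]. The Lorentz-invariant operator has $r=0$, and its gauge term is instead $\frac34g_1^2-\frac74g_2^2$.

In six dimensions, $\hat\gamma^au=(1,i)\,u'$ with $u'\in V'$. Hence $\kappa^{aa}\propto1+i^2=0$ for every choice of $\cal K$, which means that the two adjoint scalars cancel in the vertex correction. This gives

$$
\alpha^{\rm 6D}=\lambda+4T+\tfrac12g_1^2-\tfrac32g_2^2 . \tag{13}
$$

References [9, 10] both quote $-\frac52g_2^2$, and they differ from each other in the $g_1^2$ term. The value $-\frac52$ is what one obtains by doubling the five-dimensional scalar contribution for $r=1$, which misses the cancellation. Like those works, we allow the operator to break the discrete rotation symmetry that would forbid Majorana masses [18].

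**Operator at a fixed point.** Let the operator sit at a point fixed by all of $G$. All phases in Eq. (6) then equal one, and the $\kappa^{ab}$ terms cancel because $\sum_hO_{ab}=0$. One term per level has $q=0$ and $N-1$ terms have $q\neq0$. In any dimension, it follows that

$$
a=-\Big(N+\frac12\Big). \tag{14}
$$

On $S^1/Z_2$, the reflection has ${\rm tr}\,O=-1$, $\chi=0$, $k^2/q^2=1/4$, and $Z=1$. It adds $-\frac12\lambda+6D+8C$ to the $h=1$ term $\lambda+6D-5C+4T$, so that

$$
\alpha=\tfrac12\lambda+4T+12D+3C . \tag{15}
$$

On $T^2/Z_N$, a rotation by $\theta$ has ${\rm tr}\,O=2\cos\theta$, $\chi=1+\cos\theta$, and $q^2=4k^2\sin^2(\theta/2)$. Moreover, $Z=0$, since $\Gamma^a\not{\!k}\,\Gamma^a=\epsilon_{ab}\Gamma^b\not{\!k}\,\Gamma^a=0$ in two dimensions. Each rotation therefore contributes

$$
\lambda+6D+12C-4T+\frac{4T-5C-\frac32\lambda}{\sin^2(\theta/2)}
$$

to $\alpha$. Using $\sum_{j=1}^{N-1}\sin^{-2}(\pi j/N)=(N^2-1)/3$ and adding Eq. (13), we arrive at

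$$
\alpha=N(\lambda+6D)+(12N-16)\,C+(8-4N)\,T+\frac{N^2-1}{3}\Big(4T-5C-\frac32\lambda\Big). \tag{16}
$$

### C. Model II: Fermions on the brane

We now confine the fermions, their Yukawa couplings, and the Weinberg operator to a point fixed by all of $G$. The vertex corrections and the lepton self-energies are then $N$ times their SM values at each level. The Higgs self-energy is not, because its vertices lie in the bulk. Appendix A gives $a=-3N/2$ and

$$
\alpha=N(\lambda+6D)+(2N-8)\,C-\sum_{h\neq1}\frac{k^2}{q^2}\big[6\lambda+4(3+{\rm tr}\,O)C\big]. \tag{17}
$$

In five dimensions, this becomes

$$
\beta^{\rm KK}=-3\{\kappa\}+\Big(\frac12\lambda+\frac32g_1^2-\frac32g_2^2\Big)\kappa . \tag{18}
$$

The flavor term agrees with Refs. [7, 8]. The flavor-blind term replaces $2\lambda-6g_2^2$ of Ref. [8]. The difference comes entirely from the Higgs legs: their wave function renormalization is not doubled, and the mixing of the zero mode with level $2n$ must be added.

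**Table I.** Coefficients in Eq. (11), with $\alpha=b_\lambda\lambda+b_TT+b_1g_1^2+b_2g_2^2$. The first row is the result of Ref. [8].

| Model | Orbifold | Operator | $a$ | $b_\lambda$ | $b_T$ | $b_1$ | $b_2$ |
|---|---|---|---|---|---|---|---|
| I | $S^1/Z_2$ | bulk, $r=1$ | −3/2 | 1 | 4 | −1/4 | −11/4 |
| I | $S^1/Z_2$ | bulk, $r=0$ | −3/2 | 1 | 4 | 3/4 | −7/4 |
| I | $T^2/Z_N$ | bulk | −3/2 | 1 | 4 | 1/2 | −3/2 |
| I | $S^1/Z_2$, $T^2/Z_2$ | fixed point | −5/2 | 1/2 | 4 | 15/4 | 21/4 |
| I | $T^2/Z_3$ | fixed point | −7/2 | −1 | 20/3 | 37/6 | 19/2 |
| I | $T^2/Z_4$ | fixed point | −9/2 | −7/2 | 12 | 31/4 | 45/4 |
| I | $T^2/Z_6$ | fixed point | −13/2 | −23/2 | 92/3 | 101/12 | 29/4 |
| II | $S^1/Z_2$ | fixed point | −3 | 1/2 | 0 | 3/2 | −3/2 |
| II | $T^2/Z_4$ | fixed point | −6 | −7/2 | 0 | 11/4 | −15/4 |

## III. RUNNING NEUTRINO PARAMETERS

We work in the basis where $P$ is diagonal. The mixing matrix $U$ is defined by $v^2U^T\kappa U={\rm diag}(m_1,m_2,m_3)$, with $v\simeq174$ GeV.

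For a single operator from Table I, only the term $\{\kappa\}$ changes $U$. The SM equations for the angles and phases [19] therefore apply after multiplication by $1+\eta s$. Here $\eta=1$ for a bulk operator, $\eta=(2N+1)/3$ for a localized operator in model I, and $\eta=N$ in model II. For example, up to corrections of order $\theta_{13}$,

$$
16\pi^2\frac{{\rm d}\theta_{12}}{{\rm d}\ln\mu}=\frac32(1+\eta s)\,y_\tau^2\,s_{12}c_{12}s_{23}^2\,\frac{|m_1e^{i\varphi_1}+m_2e^{i\varphi_2}|^2}{m_2^2-m_1^2}, \tag{19}
$$

where $\varphi_1$ and $\varphi_2$ are the Majorana phases. In UED, moving the operator to a fixed point enhances the KK contribution by $5/3$ in five dimensions and by $3$ on $T^2/Z_4$.

The direction of the running is the same on every orbifold. Suppose that $\cal K$ is one flavor matrix times a spinor form, with $\kappa(y)=w(y)\kappa$, $w\ge0$, and $\langle w\rangle=1$. By Eq. (10), the coefficient of $\{\kappa\}$ is $-n/2-\langle w\rho\rangle$. Since $n\geq1$ and $\rho\ge1$, it is at most $-3/2$. The growth of $\theta_{12}$ with energy found in Ref. [8] thus persists for all such profiles, in the same approximation of small $\theta_{13}$.

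The stability of $\theta_{13}$ and $\theta_{23}$ found in Refs. [8–10] is less general. Let $\kappa=\kappa_A+\kappa_B$, where the two operators belong to different rows of Table I on the same orbifold in model I. Equation (6) is linear, so each part runs with its own $\alpha$. To first order in the loop expansion, neglecting $P$,

$$
\kappa(\Lambda)\propto\kappa+\Delta\,\kappa_B,\qquad \Delta=(\alpha_B-\alpha_A)\,\Sigma,\qquad \Sigma=\frac1{16\pi^2}\sum_{\text{levels}}\ln\frac{\Lambda}{|k|}, \tag{20}
$$

where the sum is over excited levels below $\Lambda$. An analogous effect occurs between seesaw thresholds in four dimensions [20]. Here it is enhanced by the power law.

Write $\delta U=UX$ with $X$ anti-Hermitian, and let $M=\Delta\,v^2U^T\kappa_BU$. Requiring the mass matrix to remain diagonal gives, for $i\ne j$,

$$
{\rm Re}\,X_{ij}=\frac{{\rm Re}\,M_{ij}}{m_j-m_i},\qquad {\rm Im}\,X_{ij}=-\frac{{\rm Im}\,M_{ij}}{m_i+m_j}. \tag{21}
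$$

There is no factor $y_\tau^2$ in this expression.

As an example, let each operator have rank one, as when each is generated by one heavy singlet. For normal ordering, $m_1=0$. In the CP-conserving case, we may take $U$ real and $v^2U^T\kappa_BU=bb^T$ with $b=(0,\sqrt{m_2}\cos\omega,\sqrt{m_3}\sin\omega)^T$ [21]. Only $X_{23}=-X_{32}$ is nonzero, so $\delta U_{\beta3}=U_{\beta2}X_{23}$. In the standard parametrization, this yields

$$
X_{23}=\Delta\,\frac{\sqrt{m_2m_3}\,\sin2\omega}{2(m_3-m_2)},\qquad \delta\theta_{13}=s_{12}X_{23},\qquad \delta\theta_{23}=\frac{c_{12}}{c_{13}}X_{23}. \tag{22}
$$

## IV. NUMERICAL ESTIMATES

We evaluate Eqs. (20) and (22) with couplings frozen at representative TeV-scale values: $g_1^2=0.13$, $g_2^2=0.41$, $\lambda=0.40$, $T=2.2$, and $y_\tau=0.01$. The numbers are therefore first-order estimates.

Vacuum stability limits the UED models to about five levels [9, 22]. With $R^{-1}$ the mass of the first level, we take $\Lambda R=5$ on $S^1/Z_2$ and $\Lambda R=2.5$ on $T^2/Z_4$. In the latter case, the levels have $k^2R^2=1,2,4,5,5$. We also use $m_2=8.7$ meV, $m_3=50$ meV, $s_{12}^2=0.307$, $s_{13}^2=0.022$, and $\omega=\pi/4$. The results are shown in Table II.

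**Table II.** Shifts of the mixing angles between $R^{-1}$ and $\Lambda$ in model I. Operator $A$ is in the bulk, with $r=0$ in five dimensions, and operator $B$ is at a fixed point.

| Orbifold | $\Sigma$ | $\alpha_A$ | $\alpha_B$ | $\Delta$ | $\delta\theta_{13}$ | $\delta\theta_{23}$ |
|---|---|---|---|---|---|---|
| $S^1/Z_2$ | 0.0206 | 8.6 | 11.6 | 0.063 | 0.5° | 0.8° |
| $T^2/Z_4$ | 0.0122 | 8.7 | 30.6 | 0.27 | 2° | 3° |

For comparison, the effect of the tau Yukawa coupling is governed by $|a|y_\tau^2\Sigma\approx5\cdot10^{-6}$ for both localized operators. This is at least four orders of magnitude below $\Delta$.

In model II in five dimensions, Eq. (18) gives $\alpha\approx-0.2$, whereas the coefficient of Ref. [8] gives $\alpha\approx-1.7$. The KK contribution to the running of the neutrino masses thus nearly cancels in this model.

## V. SUMMARY AND CONCLUSION

We have obtained the one-loop beta function of the Weinberg operator, Eqs. (6)–(9), for any number of flat extra dimensions and any profile and spinor structure of the operator. It holds on every toroidal orbifold that acts as in Eq. (2) and leaves the SM at low energies. The five-dimensional UED result of Ref. [8] is the bulk case $d=r=1$. The six-dimensional bulk coefficient and the five-dimensional brane coefficient in the literature should be replaced by Eqs. (13) and (18).

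The location of the operator matters as much as the number of dimensions. The flavor-dependent running is set by the local density of KK modes, and it grows with the order of the fixed point. When operators at different locations contribute, the gauge, Higgs, and top couplings change the mixing angles without any degeneracy of the masses.

Our calculation is limited to one loop and to the usual step-function treatment of the KK thresholds. Curved spaces, bulk fermion masses, and sizable localized kinetic terms would require a separate analysis.

## APPENDIX A: DERIVATION OF THE BETA FUNCTIONS

### 1. Diagrams

No field has the lepton number and hypercharge of two or three of the legs $LL\phi\phi$ taken together. A one-loop diagram with one insertion of the operator is therefore of one of three types:

- a vertex correction, in which two legs of the operator enter the loop;
- a self-energy on one leg;
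- a tadpole attached to one leg.

Only the internal components of the hypercharge field can have a tadpole. The fermion loop gives a common trace over $W$ times the sum of hypercharges. This sum vanishes for the doublets, $6\cdot\frac16-2\cdot\frac12=0$, and for the singlets, $3\cdot\frac23-3\cdot\frac13-1=0$. The Higgs loop vanishes because the scalar propagator is real and symmetric at each KK mass. Only the first two types remain.

### 2. Sum over images

We expand around the zero modes $L_0$ and $\phi_0$, which are constant in $y$ and $G$-invariant. Propagators in this background are sums of torus propagators over images, and each torus propagator conserves $k$.

Every quantity that we need is a correlator of two fluctuations at the same point. We place the second field at the image $hy$ and use ${\rm Vol}(T^d/G)={\rm Vol}(T^d)/|G|$ to pass to four-dimensional couplings. The correlator becomes

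$$
\frac1{|G|}\sum_h\sum_ke^{ik\cdot(y-hy)}\int\frac{{\rm d}^4\ell}{(2\pi)^4}\,(\cdots). \tag{A1}
$$

The first field carries momentum $p=(\ell,k)$. The second carries $-p'$, where $p'=(\ell,k')$ and $k'=O^Tk$. Thus, $p'^2=p^2$ and $p-p'=q$.

The covariant derivative is $\partial-iA$, with couplings and generators included in $A$. In a general covariant gauge, the gauge field correlator is

$$
\Delta_{MN}=\frac1{p^2}\Big[O_{MN}-(1-\xi)\frac{p_Mp'_N}{p^2}\Big],\qquad p_M\Delta_{MN}=\xi\,\frac{p'_N}{p^2}. \tag{A2}
$$

The fermion propagator is $-i\not{\!p}/p^2$, and the Yukawa term is $\bar eY_\ell\phi^\dagger L+{\rm h.c.}$ The parts of the linearized field equations that we need are

$$
\delta L=\frac{\not{\!p}}{p^2}\big(\not{\!\!A}L_0+iY_\ell^\dagger\phi_0\,e\big),\qquad
\delta\phi=\frac{p\cdot A\,\phi_0-\bar eY_\ell L_0}{p^2},\qquad
e=\frac{i\not{\!p}}{p^2}\,Y_\ell\,\delta\phi^\dagger L_0 . \tag{A3}
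$$

Let $J=[1/\epsilon+\ln(\mu^2/k^2)]/16\pi^2$. The divergent parts of the integrals over $\ell$ are

$$
\frac1{p^2}\to-k^2J,\qquad \frac1{p^4}\to J,\qquad \frac{\ell^\mu\ell^\nu}{p^6}\to\frac{\delta^{\mu\nu}}4J,\qquad \frac1{p^6}\to0 . \tag{A4}
$$

A correction $cJ$ to $\kappa$ contributes $-2c$ to $B$.

The substitution $(k,h)\to(-k',h^{-1})$ preserves $|k|$, $q$, and the phase in Eq. (A1). It maps $k\leftrightarrow-k'$, $O\to O^T$, and ${\rm tr}\,S_h\to({\rm tr}\,S_h)^*$. We may therefore average any term with its image under this substitution, which we call pairing.

### 3. Vertex corrections

The quartic coupling gives $\langle\delta\phi^\alpha\delta\phi^\beta\rangle=-\frac\lambda2\phi_0^\alpha\phi_0^\beta/p^4$.

Exchange of $e$ gives, by Eq. (A3), $\langle\delta L^\alpha\delta\phi^\beta\rangle=-\phi_0^\alpha PL_0^\beta/p^4$. If $\delta L$ and $\delta\phi$ belong to the same factor $L^T\epsilon\phi$, the contraction with $\epsilon_{\alpha\beta}$ gives $+PJ$. If they belong to different factors, the result contains $\phi_0^T\epsilon\phi_0=0$.

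Gauge boson exchange between legs $i$ and $j$ carries the group factor $T_i\cdot T_j$, with couplings included. If at least one leg is a Higgs field, Eqs. (A2) and (A3) give $-\xi J\,T_i\cdot T_j$. For the two leptons, $T_i\cdot T_j=D$, and

$$
-D\,\frac{\not{\!p}\,\Gamma^M\otimes\not{\!p}'\Gamma^N}{p^4}\,\Delta_{MN}\to-DJ\Big[\tfrac14\,O_{MN}\,\Gamma^\mu\Gamma^M\otimes\Gamma^\mu\Gamma^N-(1-\xi)\Big]. \tag{A5}
$$

Inside the operator, the four-dimensional values of $M,N$ give $4\kappa$ in the first term, and the internal values give $O_{ab}\kappa^{ab}$. The operator is a gauge singlet whose four legs each have Casimir $C$, so $\sum_{i<j}T_i\cdot T_j=-2C$. For every $k$ and $h$, the vertex corrections add up to

$$
c_V=\{\kappa\}-\Big(\frac\lambda2+3D-2\xi C\Big)\kappa-D\,O_{ab}\kappa^{ab}. \tag{A6}
$$

### 4. External legs with $q\neq0$

Here the self-energy is followed by a KK propagator. The external four-momentum $Q$ drops out, since $Q^2=0$, $\not{\!Q}L_0=0$, and $\not{\!Q}$ anticommutes with every $\Gamma^a$.

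For the lepton, the field equation at second order gives

$$
\delta L=\frac{\not{\!q}}{q^2}\Big[-P\,\frac{\not{\!p}}{p^4}+C\,\Gamma^N\frac{\not{\!p}}{p^2}\Gamma^M\Delta_{MN}\Big]L_0 . \tag{A7}
$$

The divergent part of the bracket is

$$
J\Big[-P\not{\!k}+C\big(-4\not{\!k}-(1-\xi)\not{\!k}'+O_{ab}\Gamma^b\not{\!k}\,\Gamma^a\big)\Big].
$$

In the first three terms, pairing replaces $k$ by $q/2$ and $k'$ by $-q/2$. Thus, $\delta L=c_LJL_0$ with

$$
c_L=-\frac P2-\frac C2\,(3+\xi+Z). \tag{A8}
$$

For the Higgs field, the gauge exchange, seagull, quartic, and fermion loop diagrams give

$$
q^2\delta\phi=\Big[C\,\xi\,\frac{(p+q)\cdot p'}{p^4}-C\Delta_{MM}-\frac{3\lambda}{2p^2}+\frac{2\chi T}{p^2}\Big]\phi_0 . \tag{A9}
$$

The last term is ${\rm tr}(\not{\!p}\not{\!p}\,S_h)/p^4$, taken over spinors of fixed $\gamma_5\tau_3$. This trace equals $2\,{\rm tr}_WS_h/p^2$, and pairing selects its real part.

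Since $p\cdot p'=p^2-q^2/2$ and $q\cdot p'=-q^2/2$, the two gauge terms combine to $-C[(3+{\rm tr}\,O)/p^2+(1+\xi)q^2/2p^4]$. Hence,

$$
c_\phi=-\frac{1+\xi}{2}\,C+\frac{k^2}{q^2}\Big[(3+{\rm tr}\,O)\,C+\frac32\lambda-2\chi T\Big]. \tag{A10}
$$

We add two lepton legs and two Higgs legs to Eq. (A6). The gauge parameter cancels, $2\xi C-\xi C-\xi C=0$. Multiplying by $-2$ gives Eq. (8).

### 5. External legs with $q=0$

In this case, $p'=p$ and the self-energy renormalizes the zero mode itself. The $Q$-independent Higgs term is absorbed in the Higgs mass. The $Q$-independent lepton term sums to a $G$-invariant vector in $V'$, which must vanish.

For the lepton, the terms linear in $Q$ are

$$
\begin{aligned}
-P\,\frac{\not{\!p}+\not{\!Q}}{p^2(p+Q)^2}&\to-\frac P2\not{\!Q}\,J,\\
C\,\Gamma^N\frac{\not{\!p}+\not{\!Q}}{(p+Q)^2}\Gamma^M\Delta_{MN}&\to-C\Big(\xi+\frac{{\rm tr}\,O}2\Big)\not{\!Q}\,J .
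\end{aligned} \tag{A11}
$$

In the second line, pairing has removed the antisymmetric part of $O$. For the Higgs field, the terms of order $Q^2$ are

$$
C\,\frac{(p+2Q)_M(p+2Q)_N}{(p+Q)^2}\Delta_{MN}+2\chi T\,\frac{p\cdot(p+Q)}{p^2(p+Q)^2}\to\big[(3-\xi)C-\chi T\big]Q^2J . \tag{A12}
$$

Wave function renormalization enters the amplitude with a factor $1/2$ per leg, so

$$
c_L=-\frac P4-\frac C4\,(2\xi+{\rm tr}\,O),\qquad c_\phi=\frac{3-\xi}{2}\,C-\frac{\chi T}2 . \tag{A13}
$$

When these are added to Eq. (A6), the gauge parameter cancels again. Using $6D-6C=-3g_2^2$, we obtain Eq. (7). This completes the derivation of Eq. (6).

### 6. Fermions on the brane

In model II, the internal gauge components do not couple to the fermions. In every vertex correction and lepton self-energy, the bosonic line begins and ends at the fixed point, so all $N$ images contribute equally. The poles of these diagrams do not depend on the masses. Each level therefore gives $N$ times Eq. (A6) without $\kappa^{ab}$, and $Nc_L$ per lepton with $c_L=-P/4-\xi C/2$.

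The massless fermion loop is proportional to $Q^2$. It contributes to $\beta^{\rm SM}$, but not to the on-shell mixing. Each Higgs leg thus receives Eq. (A13) for $h=1$ and Eq. (A10) for $h\ne1$, both with $T=0$.

The terms in $\xi C$ add up to $2N-N-1-(N-1)=0$. The remaining terms give $a=-3N/2$ and Eq. (17).

### 7. Checks

Besides the cancellation of $\xi$ and the recovery of the SM and of Ref. [8], there are two further checks.

On $S^1/Z_2$, the gauge part of Eq. (A8) is proportional to $4+\xi$. This is the coefficient $5+(\xi-1)$ of the boundary $\partial_5$ term in Ref. [13].

Equations (A5) and (A13) can also be applied to the Lorentz-invariant bilinear $\bar eL$. The fifth gauge component then adds

$$
\tfrac12(C+g_1^2)-g_1^2=\tfrac38(g_2^2-g_1^2)
$$

per level to the beta function of $Y_\ell$. This agrees with Refs. [8, 23] and confirms the sign of the $\kappa^{ab}$ term.
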